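\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm,bm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bRo}{\mathbb{R}_{\ge 0}}
\newcommand{\bma}{{\bm{a}}}
\newcommand{\bmb}{{\bm{b}}}
\newcommand{\bmc}{{\bm{c}}}
\newcommand{\bme}{{\bm{e}}}
\newcommand{\bmm}{{\bm{m}}}
\newcommand{\bmo}{{\bm{0}}}

\begin{document}
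\title[The multigraded Demazure construction]{A short proof of the multigraded Demazure construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arai, Echizenya and Kurano gave ring-theoretic conditions under which a
$\bZ^n$-graded Krull domain is a multi-section ring $R(X;D_1,\ldots,D_n)$ of
$\bQ$-divisors on a normal projective variety, or the part of such a ring
lying over a rational polyhedral cone.
We prove both of their characterizations by one short argument.
The divisors are read off from the homogeneous units of finitely many
localizations, and the cone from the valuations of finitely many height one
primes.
The classical case $n=1$ is not used, and is obtained along the way.
\end{abstract}

\section{Introduction}

Consider a normal domain $A=\bigoplus_{r\ge0}A_r$ of dimension at least two,
finitely generated over the field $A_0$, whose degrees generate $\bZ$.
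The {\em Demazure construction} \cite{D} (see also \cite{Do}, \cite{P}, \cite{W})
recovers $A$ as
\[
\bigoplus_{r\ge0}H^0(X,\oo_X(rD)),
\]
where $X=\Proj A$ and $D$ is a $\bQ$-divisor with an ample Cartier multiple.

Several $\bQ$-divisors $D_1,\ldots,D_n$ on a normal projective variety $X$
give rise to the {\em multi-section ring}
\[
R(X;D_1,\ldots,D_n)=\bigoplus_{\bmm\in\bZ^n}H^0(X,\oo_X(m_1D_1+\cdots+m_nD_n)).
\]
Cox rings of varieties with free divisor class group of finite rank are the
main examples.
These rings are Krull domains, but they may fail to be Noetherian.
For affine normal domains, Altmann and Hausen \cite{AH} extended the Demazure
construction by means of polyhedral divisors.
Arai, Echizenya and Kurano \cite[Theorems~8.6 and 8.9]{AEK} kept ordinary
$\bQ$-divisors and allowed non-Noetherian rings.
They characterized the multi-section rings of $\bQ$-Cartier divisors spanning
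an ample divisor, as well as the truncations of these rings by cones.
Our purpose is to give a short proof of these two results, which appear below
as Theorems~\ref{main1} and \ref{main2}.

The difficult direction is to produce the divisors from the ring.
In \cite{AEK} this is done by applying the classical construction on $n$ rays
and identifying the $n$ resulting varieties.
An integrality criterion \cite[Theorem~4.1]{AEK} and a lemma of Zariski then
show that the two rings agree over an orthant, and the equality is extended
by ideal transforms, using a description of the height one primes of
multi-section rings \cite[Theorem~7.1]{AEK}.
The truncated case needs a further argument with initial forms, to show that
certain supporting hyperplanes are rational \cite[Claim~8.10]{AEK}.

Two observations replace all of these steps.
First, the variety of a single ray inside a chamber is covered by charts
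$\Spec A[f^{-1}]_\bmo$ for which the degrees of the homogeneous units of
$A[f^{-1}]$ have finite index in $\bZ^n$.
These units are local equations for multiples of the $D_i$, and normality gives
at once that the multi-section ring is the intersection of the rings $A[f^{-1}]$.
Second, in the truncated case the valuation of a height one prime containing
every $f$ is trivial in degree $\bmo$.
It is therefore an integral linear form in the degree, and the question of
rationality does not arise.

Several ingredients come from earlier work.
Elements $f$ as above are the {\em relevant} elements of Brenner and Schr\"oer
\cite{BS}, and their charts are compared with the Proj of a ray in
\cite[Section~3]{KU}.
Defining a divisor locally by comparing a homogeneous element with a fixed
rational one is the classical method of \cite{D}, \cite{W}, \cite{AH};
for its geometric form when $n=1$, see \cite{Ko}.
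For the passage from divisors to rings we keep the outline of \cite{AEK}, and
prove directly the few facts that it requires.
No result of \cite{AEK} is assumed.

Section~2 fixes the notation and lists the standard facts that we quote.
Section~3 finds a chamber through a given point.
Section~4 contains what we need about multi-section rings.
The two theorems are stated and proved in Section~5.

\section{Notation and standard facts}

We fix $n\ge1$, and write $\bme_1,\ldots,\bme_n$ for the standard basis of $\bZ^n$.
A {\em cone} is a non-empty subset of $\bR^n$ closed under addition and under
multiplication by $\bRo$.
It is {\em rational polyhedral} if finitely many lattice vectors generate it;
$\bR^n$ itself is an example.
Every cone $\sigma$ satisfies $\Int(\sigma)+\sigma\subset\Int(\sigma)$.

Let $A=\bigoplus_{\bmm\in\bZ^n}A_\bmm$ be a graded domain.
The cone generated by the degrees of its non-zero homogeneous elements is
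denoted by $C(A)$, and the localization at all these elements by $A_{(0)}$.
For a cone $\sigma$ we set $A_\sigma=\bigoplus_{\bmm\in\sigma\cap\bZ^n}A_\bmm$.

The following terminology is that of \cite{AEK}.
For $\bma\in\bQ^n$, let $I_\bma\subset A$ be the ideal generated by the
homogeneous elements whose degree is a positive multiple of $\bma$.
Its radical $J_\bma$ is the {\em ray ideal} at $\bma$.
A rational point of a cone generated by lattice vectors is a non-negative
rational combination of them, so $J_\bma\ne0$ exactly when $\bma\in C(A)$.
Suppose that $\dim C(A)=n$.
A {\em chamber} of $A$ is an $n$-dimensional cone $\sigma$ such that $J_\bma$
is one and the same non-zero ideal $J_\sigma$ for all
$\bma\in\Int(\sigma)\cap\bQ^n$.
By convexity, a chamber satisfies $\Int(\sigma)\subset\Int(C(A))$.

The unit ideal has height $\infty$.
A variety is an integral scheme of finite type over a field.
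Dimension zero is allowed, in which case the only divisor is $0$, and it is ample.

\begin{Remark}\label{facts}
We shall use the following facts.
\begin{enumerate}
\item
A $\bZ^n$-graded ring $T$ with $T_\bmo$ a field is Noetherian if and only if
it is a finitely generated $T_\bmo$-algebra \cite{GY}.
In that case $T_\rho$ is finitely generated for each rational polyhedral cone
$\rho$.
This is Gordan's lemma, applied to the exponents of those monomials in a set of
homogeneous generators whose degree lies in $\rho$.
\item
A domain is {\em Krull} if it is the intersection of a family of discrete
valuation rings of its fraction field, each non-zero element being a unit in
all but finitely many of them.
Such a domain is normal.
Its localizations at height one primes form such a family, and they belong to
every such family \cite[Theorem~12.3]{Mat}.
\item
Let $L$ be an ample Cartier divisor on a projective variety $X$.
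For a coherent sheaf $\mathcal F$, the sheaf $\mathcal F\otimes\oo_X(rL)$ is
globally generated for $r\gg0$.
For a Cartier divisor $E$, the divisor $E+rL$ is ample for $r\gg0$
\cite[II.7]{H}.
\item
If $T$ is a finitely generated algebra over a field, the global sections of a
coherent sheaf on a projective $T$-scheme form a finite $T$-module
\cite[Theorem~II.5.19]{H}.
\end{enumerate}
\end{Remark}

\section{A chamber through a given point}

This section is devoted to the next proposition.
Its proof is a short form of the known chamber decomposition argument
(\cite{BH}, \cite[Section~5]{AEK}).

\begin{Proposition}\label{chamber}
Let $A$ be a $\bZ^n$-graded domain with $A_\bmo$ a field, and let $\rho$ be a
rational polyhedral cone with $A_\rho$ Noetherian.
Then every $\bmc\in\Int(\rho)\cap\Int(C(A))$ lies in a chamber $\sigma$ of $A$
with $A_\sigma$ Noetherian.
\end{Proposition}

\begin{proof}
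Write $A_\rho=A_\bmo[x_1,\ldots,x_s]$ with each $x_i$ non-zero and homogeneous.
For $E\subset\{1,\ldots,s\}$, set $x_E=\prod_{i\in E}x_i$ and
$C_E=\sum_{i\in E}\bRo\deg(x_i)$.
For $\bma\in\rho\cap\bQ^n$ we have
\begin{equation}\label{rayideal}
J_\bma=\sqrt{(x_E\mid \bma\in C_E)A}.
\end{equation}
Indeed, $I_\bma$ is generated by the monomials in the $x_i$ whose degree is a
positive multiple of $\bma$.
If $E$ is the support of such a monomial, then $\bma\in C_E$ and $x_E$ divides
the monomial.
Conversely, if $\bma\in C_E$, then some such monomial has its support in $E$,
and so divides a power of $x_E$.

Choose finitely many rational hyperplanes such that $\rho$ and all the $C_E$
are intersections of closed half-spaces bounded by them.
They divide $\bR^n$ into closed $n$-dimensional rational polyhedral cones.
Let $\sigma$ be one that contains $\bmc$.
Each of the cones $\rho$ and $C_E$ either contains $\sigma$ or misses
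$\Int(\sigma)$.
Since $\rho\cap C(A)$ is a neighborhood of $\bmc$, it contains a rational point
$\bma$ of $\Int(\sigma)$.
Hence $\sigma\subset\rho$, and (\ref{rayideal}) gives $J_\bmb=J_\bma\neq0$ for
all $\bmb\in\Int(\sigma)\cap\bQ^n$.
Finally, $A_\sigma=(A_\rho)_\sigma$ is Noetherian by Remark~\ref{facts}~(1).
\end{proof}

\section{Multi-section rings and their truncations}

Let $D_1,\ldots,D_n$ be $\bQ$-Weil divisors on a normal projective variety $X$
over a field $k$, with function field $K$.
For $\bmm\in\bZ^n$ we abbreviate $D(\bmm)=\sum_im_iD_i$ and
$t^\bmm=\prod_it_i^{m_i}$.
The ring $R=R(X;D_1,\ldots,D_n)$ is the graded subring of
$S=K[t_1^{\pm1},\ldots,t_n^{\pm1}]$ determined by
\[
gt^\bmm\in R\iff \dv(g)+D(\bmm)\ge0\qquad(g\in K^\times).
\]
If $D(\bmc)$ is an ample Cartier divisor, then Remark~\ref{facts}~(3), applied
to the coherent sheaf $\oo_X(D(\bmm))$, shows that for each $\bmm\in\bZ^n$
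\begin{equation}\label{serre}
\mbox{$\oo_X(D(\bmm+r\bmc))$ is globally generated and $R_{\bmm+r\bmc}\neq0$ for $r\gg0$.}
\end{equation}

The properties of $R$ that we need are collected in the following statement.
Part~(1) is known (\cite{EKW}, \cite{AEK}; see \cite{B} for the approach by
graded valuations).
The use of ampleness in (2) is taken from \cite{AEK}.
Part~(3) is Zariski's lemma (cf.\ \cite[Lemma~2.8]{HK}), with its standard proof.

\begin{Proposition}\label{section}
Let $\tau$ be a rational polyhedral cone, and set $A=R_\tau$.
\begin{enumerate}
\item
$A$ is a Krull domain.
\item
Suppose that $\dim C(A)=n$, and that a chamber $\sigma$ of $A$ contains a
lattice vector $\bmc$ with $D(\bmc)$ ample and Cartier.
If a height one prime $P$ of $A$ contains $J_\sigma$, then $\tau\ne\bR^n$, and
$P\supset J_\bma$ for all $\bma\in\Int(\tau)\cap\bQ^n$.
\item
Suppose that $\bma_1,\ldots,\bma_n\in\bZ^n$ are linearly independent, and that
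each $D(\bma_i)$ is Cartier and globally generated.
Then $R_\rho$ is Noetherian for $\rho=\sum_i\bRo\bma_i$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We begin with (1).
Describe $\tau$ by inequalities $\lambda_1\ge0,\ldots,\lambda_l\ge0$, where the
$\lambda_j$ are non-zero integral linear forms; here $l=0$ if $\tau=\bR^n$.
For a prime divisor $F$ on $X$ and $0\ne x=\sum g_\bmm t^\bmm\in S$, set
\[
w_F(x)=\min_{g_\bmm\ne0}\ord_F\bigl(\dv(g_\bmm)+D(\bmm)\bigr),\qquad
w_j(x)=\min_{g_\bmm\ne0}\lambda_j(\bmm).
\]
These are weighted Gauss valuations, and they extend to discrete valuations of
the fraction field of $S$.
The factorial ring $S$ is cut out by the valuations $w_\pi$ of its prime
elements $\pi$.
Thus $A$ is the set on which all the $w_\pi$, $w_F$ and $w_j$ are non-negative.
Only finitely many of them are non-zero at a given $x$.
Restrict them to the fraction field of $A$, and discard those that become
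trivial.
By Remark~\ref{facts}~(2), $A$ is Krull, and each height one prime has the form
$\{x\in A\mid w(x)>0\}$ for one of these valuations $w$.

For (2), let $w$ be the valuation that gives $P$.
As $J_\sigma$ contains a unit of $S$, we have $w\ne w_\pi$.
Suppose that $w=w_F$.
Choose $\bma\in\Int(\sigma)\cap\bZ^n$ such that $D(\bma)$ has integer
coefficients.
By (\ref{serre}), for large $r$ some global section of $\oo_X(D(\bma+r\bmc))$
generates the stalk at the generic point of $F$.
This gives $x\in R_{\bma+r\bmc}$ with $w_F(x)=0$.
But $\bma+r\bmc\in\Int(\sigma)\subset\tau$, so $x\in J_\sigma\subset P$, a
contradiction.
Therefore $w=w_j$ for some $j$.
In particular $l>0$, and (2) follows because $\lambda_j$ is positive on
$\Int(\tau)$.

For (3), let $z_1,\ldots,z_p$ be the union of $k$-bases of
$R_{\bma_1},\ldots,R_{\bma_n}$.
Make
\[
\mathcal R=\bigoplus_{\bmm\in\rho\cap\bZ^n}\oo_X(D(\bmm))\,t^\bmm
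\]
a module over $\oo_X[Z_1,\ldots,Z_p]$ by letting $Z_h$ act as $z_h$.
The hypothesis on $D(\bma_i)$ gives
$\mathcal R_{\bmm+\bma_i}=R_{\bma_i}\cdot\mathcal R_\bmm$.
So $\mathcal R$ is generated by the finitely many coherent summands with
$\bmm\in\sum_i[0,1)\bma_i$.
It therefore defines a coherent sheaf on $X\times_k\mathbb A^p$, whose module of
global sections is $R_\rho$.
By Remark~\ref{facts}~(4), $R_\rho$ is finite over $k[Z_1,\ldots,Z_p]$.
\end{proof}

\section{The Demazure construction in several degrees}

We now come to the two theorems of Arai, Echizenya and Kurano.
In both, $A$ is a $\bZ^n$-graded domain with $A_\bmo$ a field and $\dim C(A)=n$.
By a {\em polarized system} $(X,D,\bmc)$ we mean a normal projective variety
$X$ over $A_\bmo$, $\bQ$-divisors $D_1,\ldots,D_n$ on $X$, and a vector
$\bmc\in\bZ^n$ for which $D(\bmc)$ is an ample Cartier divisor.
Isomorphisms are those of $\bZ^n$-graded rings.

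\begin{Theorem}[{\cite[Theorem~8.6]{AEK}}]\label{main1}
Each of the following conditions implies the other two.
\begin{itemize}
\item[(I)]
$A$ is Krull, $(A_{(0)})_{\bme_i}\ne0$ for all $i$, and $A$ has a chamber
$\sigma$ with $A_\sigma$ Noetherian and $\height J_\sigma\ge2$.
\item[(II)]
$A\cong R(X;D_1,\ldots,D_n)$ for a polarized system $(X,D,\bmc)$ such that
$\bmc$ is interior to a rational polyhedral cone $\rho$ with $A_\rho$ Noetherian.
\item[(III)]
$A\cong R(X;D_1,\ldots,D_n)$ for a polarized system $(X,D,\bmc)$ in which every
$D_i$ is $\bQ$-Cartier.
\end{itemize}
\end{Theorem}

\begin{Theorem}[{\cite[Theorem~8.9]{AEK}}]\label{main2}
Each of the following conditions implies the other two.
\begin{itemize}
\item[(I)]
$A$ is Krull, $(A_{(0)})_{\bme_i}\ne0$ for all $i$, and $A$ has a chamber
$\sigma$ with $A_\sigma$ Noetherian such that every height one prime containing
$J_\sigma$ contains $J_\bma$ for all $\bma\in\Int(C(A))\cap\bQ^n$.
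\item[(II)]
$A\cong R(X;D_1,\ldots,D_n)_\tau$ for a rational polyhedral cone $\tau$ and a
polarized system $(X,D,\bmc)$ such that $\bmc$ is interior both to $C(A)$ and to
a rational polyhedral cone $\rho$ with $A_\rho$ Noetherian.
\item[(III)]
$A\cong R(X;D_1,\ldots,D_n)_\tau$ for a rational polyhedral cone $\tau$ and a
polarized system $(X,D,\bmc)$ in which $\bmc\in C(A)$ and every $D_i$ is
$\bQ$-Cartier.
\end{itemize}
\end{Theorem}

\begin{proof}[Proof of Theorems~\ref{main1} and \ref{main2}]
For any polarized system, (\ref{serre}) shows that $C(R)$ contains the vectors
$\bmc\pm\bme_i/r$ for $r\gg0$, so $\bmc\in\Int(C(R))$.
Conditions (II) and (III) of Theorem~\ref{main1} are thus those of
Theorem~\ref{main2} with $\tau=\bR^n$, and we can treat the two theorems
together.

\medskip
We start with ${\rm (III)}\Rightarrow{\rm (II)}$, and identify $A$ with $R_\tau$.
Choose linearly independent lattice vectors $\bmb_1,\ldots,\bmb_n$ in
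$\Int(C(A))$ with every $D(\bmb_i)$ Cartier.
For $r\gg0$, set $\bma_i=\bmb_i+r\bmc\in\Int(C(A))$.
The divisors $D(\bma_i)$ are ample and globally generated.
The $\bma_i$ are linearly independent, because their determinant is a
polynomial in $r$ that does not vanish at $r=0$.
The cone $\rho=\sum_i\bRo\bma_i$ lies in $\tau$, so $A_\rho=R_\rho$ is
Noetherian by Proposition~\ref{section}~(3).
Hence (II) holds with $\bma_1+\cdots+\bma_n$ in place of $\bmc$.

\medskip
Next comes ${\rm (II)}\Rightarrow{\rm (I)}$.
The ring $A=R_\tau$ is Krull by Proposition~\ref{section}~(1).
Since $\bmc\in\Int(C(A))\subset\Int(\tau)$, it follows from (\ref{serre}) that
$A_{r\bmc}$ and $A_{\bme_i+r\bmc}$ are non-zero for $r\gg0$.
So $(A_{(0)})_{\bme_i}\ne0$.
Proposition~\ref{chamber} provides a chamber $\sigma\ni\bmc$ with $A_\sigma$
Noetherian.
Proposition~\ref{section}~(2) gives the condition on height one primes in
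either theorem.

\medskip
It remains to show ${\rm (I)}\Rightarrow{\rm (III)}$.
Let $K$ be the field $(A_{(0)})_\bmo$, and choose
$0\ne t_i\in(A_{(0)})_{\bme_i}$.
Then $A_{(0)}=K[t_1^{\pm1},\ldots,t_n^{\pm1}]$.
Fix a non-zero primitive lattice vector $\bmc_0\in\Int(\sigma)$, and set
\[
B=\bigoplus_{r\ge0}A_{r\bmc_0},\qquad B_+=\bigoplus_{r>0}A_{r\bmc_0},\qquad X=\Proj B .
\]
Remark~\ref{facts}~(1), applied to $A_\sigma$, shows that $B$ is finitely
generated over $A_\bmo$.
Moreover $\sqrt{B_+A}=J_\sigma\neq0$.
So $X$ is a projective variety over $A_\bmo$.

\begin{Claim}\label{units}
There are a positive multiple $\bmc\in\bZ^n$ of $\bmc_0$, non-zero elements
$f_1,\ldots,f_s\in A_\bmc$ and an integer $N>0$ such that
$\sqrt{(f_1,\ldots,f_s)B}=B_+$ and each ring $T_j=A[f_j^{-1}]$ has a homogeneous
unit in every degree belonging to $N\bZ^n$.
\end{Claim}

To see this, take linearly independent $\bma_1,\ldots,\bma_n\in\Int(\sigma)\cap\bQ^n$.
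Call a non-zero homogeneous element of $B_+$ {\em good} if it is divisible in
$A$ by a product $y_1\cdots y_n$, where $y_i$ is homogeneous and $\deg(y_i)$ is a
positive multiple of $\bma_i$.
A homogeneous $x\in B_+$ belongs to $J_\sigma=J_{\bma_i}$ for every $i$, so some
power $x^q$ lies in $I_{\bma_1}\cdots I_{\bma_n}$.
Taking components of degree $\deg(x^q)$, we see that $x^q$ is a sum of good
elements.
Since $B$ is Noetherian, finitely many good elements $f_1,\ldots,f_s$ generate
an ideal with radical $B_+$.
After replacing them by powers, we may assume that they have a common degree
$\bmc$.
The factors $y_1,\ldots,y_n$ of $f_j$ are units of $T_j$ with linearly
independent degrees.
So the degrees of the homogeneous units of $T_j$ form a subgroup of finite
index in $\bZ^n$, and we take for $N$ the product of these indices.
This proves Claim~\ref{units}.

\medskip
The affine open sets $U_j\subset X$ defined by $f_j\ne0$ cover $X$.
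A fraction $x/f_j^r$ of degree $\bmo$ with $x\in A$ has $x\in B$, and the same
holds with $f_jf_h$ in place of $f_j$.
Hence
\[
\oo_X(U_j)=T_j\cap K,\qquad \oo_X(U_j\cap U_h)=A[(f_jf_h)^{-1}]\cap K .
\]
Since $T_j$ is normal, so is $X$.
The function field of $X$ is $K$.
Indeed, an element of $K$ is a quotient $y/z$ with $y,z\in A_\bmm$ for some
$\bmm$.
If $u$ is a unit of $T_j$ of degree $N\bmm$, then $y/z$ is the quotient of the
elements $yz^{N-1}/u$ and $z^N/u$ of $\oo_X(U_j)$.

For $\bmm\in\bZ^n$, choose $u_{j,\bmm}\in K^\times$ such that
$u_{j,\bmm}t^{N\bmm}$ is a unit of $T_j$.
It is unique up to a unit of $\oo_X(U_j)$, and $u_{j,\bmm}/u_{h,\bmm}$ is a unit
of $\oo_X(U_j\cap U_h)$.
Therefore the rule
\begin{equation}\label{divisor}
D(\bmm)|_{U_j}=-\frac1N\dv(u_{j,\bmm})|_{U_j}
\end{equation}
defines a $\bQ$-Cartier divisor $D(\bmm)$ on $X$, independent of the choice of
the $u_{j,\bmm}$.
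A product of units is a unit, so $D(\bmm)=\sum_im_iD_i$ with $D_i=D(\bme_i)$.

Write $f_j=\phi_jt^\bmc$ with $\phi_j\in K^\times$.
We may take $u_{j,\bmc}=\phi_j^N$, so $D(\bmc)$ is Cartier, and
$\oo_X(D(\bmc))$ is generated by $\phi_j$ on $U_j$.
Its transition functions are the $f_j/f_h$.
Thus it is the pull-back of $\oo(1)$ under $(f_1:\cdots:f_s)\colon X\to\bP^{s-1}$.
The preimages of the standard charts are the $U_j$, so this projective
morphism is affine, hence finite.
Therefore $D(\bmc)$ is ample.
Note also that $\bmc\in\Int(\sigma)\subset\Int(C(A))$.

For $g\in K^\times$, the normality of $T_j$ and of $U_j$ gives
\begin{align*}
gt^\bmm\in T_j
&\iff g^Nt^{N\bmm}\in T_j
\iff g^N/u_{j,\bmm}\in\oo_X(U_j)\\
&\iff \bigl(\dv(g)+D(\bmm)\bigr)|_{U_j}\ge0 .
\end{align*}
Consequently $R=R(X;D_1,\ldots,D_n)$ equals $T_1\cap\cdots\cap T_s$, and in
particular contains $A$.

Let $\mathcal P$ be the set of height one primes of $A$ containing
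$J_\sigma=\sqrt{(f_1,\ldots,f_s)A}$.
It is finite, since $A$ is Krull.
A height one prime $P\notin\mathcal P$ misses some $f_j$, and then
$R\subset T_j\subset A_P$.
By Remark~\ref{facts}~(2),
\begin{equation}\label{compare}
A=R\cap\bigcap_{P\in\mathcal P}A_P .
\end{equation}
In Theorem~\ref{main1} the set $\mathcal P$ is empty, so $A=R$ and we are done.
For Theorem~\ref{main2} one more step is needed.

\begin{Claim}\label{trivial}
For $P\in\mathcal P$, the normalized valuation $v_P$ of $A_P$ vanishes on $K^\times$.
\end{Claim}

Otherwise $v_P(g)>0$ for some $g\in K^\times$.
The homogeneous element
\[
x=f_1^{\,v_P(g)}\,g^{-v_P(f_1)}\in A_{(0)}
\]
has $v_P(x)=0$, and its degree $v_P(g)\bmc$ lies in $\Int(C(A))$.
Choose $z\in A\setminus P$ with $xz\in A$, and a homogeneous component $z'$ of
$z$ outside $P$.
Then $xz'$ is a homogeneous component of $xz$, so it belongs to $A$.
Its degree lies in $\Int(C(A))+C(A)\subset\Int(C(A))$, whence $xz'\in P$ by
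condition~(I).
This contradicts $v_P(xz')=0$, and Claim~\ref{trivial} follows.

\medskip
Thus $v_P(gt^\bmm)=\sum_im_iv_P(t_i)$ for all $g\in K^\times$.
Let $\tau$ be the rational polyhedral cone
\[
\tau=\Bigl\{\bma\in\bR^n\Bigm|\sum_ia_iv_P(t_i)\ge0\mbox{ for all }P\in\mathcal P\Bigr\}.
\]
By (\ref{compare}), a non-zero homogeneous element of $R$ belongs to $A$ exactly
when its degree lies in $\tau$.
Hence $A=R_\tau$, which is (III).
\end{proof}

\begin{Example}
Grade $A=k[x,y,z]$ by $\deg(x)=(1,0)$, $\deg(y)=(2,0)$ and $\deg(z)=(0,1)$.
The first quadrant $\sigma=C(A)$ is a chamber with $J_\sigma=(xz,yz)$, so
condition (I) of Theorem~\ref{main2} holds with $\mathcal P=\{(z)\}$.
Take $t_1=x$, $t_2=z$, $\bmc_0=(1,1)$, $f_1=x^2z^2$ and $f_2=yz^2$.
Then $X=\bP^1_k$ with coordinate $\xi=y/x^2$.
The elements $t_1$, $t_2$ are units of $T_1$, and $\xi t_1^2$, $t_2$ are units
of $T_2$.
Formula (\ref{divisor}) gives $D_1=\frac12[\infty]$ and $D_2=0$.
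Here $R=k[x,y,z^{\pm1}]$, and $\tau$ is the half-plane $a_2\ge0$.
\end{Example}

\begin{Remark}
The proof of ${\rm (I)}\Rightarrow{\rm (III)}$ uses the Noetherian property of
$A_\sigma$ only to see that $B$ is finitely generated.
In condition (I) of either theorem, it is therefore enough to ask that
$A_{\bRo\bmc_0}$ be Noetherian for a single non-zero lattice vector
$\bmc_0\in\Int(\sigma)$.

For a ring $A$ as in the first paragraph of the introduction, the chamber
$\sigma=\bRo$ has $J_\sigma=\bigoplus_{r>0}A_r$, of height $\dim A\ge2$.
The proof above then yields the classical Demazure construction on $X=\Proj A$.
\end{Remark}

\end{document}
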